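\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\RG}{\mathrm{G}}
\newcommand{\RI}{\mathrm{I}}
\newcommand{\RP}{\mathrm{P}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\RZ}{\mathrm{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cInd}{\text{\rm c-Ind}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\def\bks{\backslash}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{A Short Proof of the Local Converse Theorem for Supercuspidal Representations of $p$-adic $\GL_n$}
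\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let~$F$ be a non-archimedean local field. Jiang, Nien and Stevens proved that two irreducible unitarizable supercuspidal representations of~$\GL_n(F)$ are equivalent if they admit a special pair of Whittaker functions and have the same local gamma factors for all twists of rank at most~$\left[\frac n2\right]$. The first assumption was later removed by Chai and by Jacquet and Liu. We give a short proof, which also needs no special pair. The two representations are compared through a family of unitary operators indexed by projective space, and one average over a compact unipotent subgroup produces a Whittaker function common to both.
\end{abstract}

\section{Introduction}

Let~$F$ be a non-archimedean local field, of any characteristic, let~$\psi$ be a nontrivial additive character of~$F$, and put~$\RG_n:=\GL_n(F)$. Representations are smooth and complex. To irreducible generic representations~$\pi$ of~$\RG_n$ and~$\tau$ of~$\RG_r$, Jacquet, Piatetski-Shapiro and Shalika (\cite{JPSS83}) associate a local gamma factor~$\gamma(s,\pi\times\tau,\psi)$. For fixed~$n\ge2$, the \emph{Local Converse Problem} asks how large~$r$ must be allowed to be if these factors are to determine~$\pi$. Henniart (\cite{H93}) obtained the bound~$n-1$, which was lowered to~$n-2$, for~$n\ge3$, by Chen (\cite{Ch06}) and by Cogdell and Piatetski-Shapiro (\cite{CPS99}). The bound~$\left[\frac n2\right]$ was conjectured by Jacquet, and its analogue over finite fields was established by Nien (\cite{N14}).

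Write~$\RU_n$ for the group of upper triangular unipotent matrices, and~$\RP_n$ for the mirabolic subgroup of~$\RG_n$, that is, the stabilizer of the row vector~$(0,\ldots,0,1)$. Our aim is to give a short proof of the following result.

\begin{thm}\label{thm:main}
Let~$\pi_1,\pi_2$ be irreducible unitarizable supercuspidal representations of~$\RG_n$, with~$n\ge2$, such that
\begin{equation}\label{hyp}
\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)
\end{equation}
whenever~$\tau$ is an irreducible supercuspidal representation of~$\RG_r$ and~$1\le r\le\left[\frac n2\right]$. Then~$\pi_1\cong\pi_2$. Moreover, Whittaker functions~$W_{\pi_1}$ for~$\pi_1$ and~$W_{\pi_2}$ for~$\pi_2$ which agree on~$\RP_n$ are equal.
\end{thm}

The main theorem of Jiang, Nien and Stevens (\cite[Theorem~1.5]{JNS15}) reaches the conclusions~$\pi_1\cong\pi_2$ and~$W_{\pi_1}=W_{\pi_2}$ when~$(W_{\pi_1},W_{\pi_2})$ is a \emph{special pair}. This means that the central characters coincide, that the two functions are non-zero and agree on~$\RP_n$, and that, for some open subgroup~$\mathbf K$ which is compact modulo the centre, both are supported in~$\RU_n\mathbf K$ and satisfy~$W(k^{-1})=\overline{W(k)}$ on~$\mathbf K$. Their theorem is therefore contained in Theorem~\ref{thm:main}. Special pairs were constructed in many cases in~\cite{JNS15} and~\cite{ALSX16}, by means of the theory of types.

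The statement of Theorem~\ref{thm:main} is not new, since the Jacquet conjecture has been proved by Chai (\cite{C19}) and, independently, by Jacquet and Liu (\cite{JL18}). Chai's proof rests on a study of Howe vectors on certain Bruhat cells and on a kernel formula for Bessel functions. Jacquet and Liu argue by induction on the double cosets of~$\RU_n$ and a maximal parabolic subgroup. Each coset beyond the middle one needs a further application of the functional equation, and the resulting unipotent integral is removed by a sequence of Fourier inversions on root subgroups. A third proof, by Yan and Zhang (\cite{YZ23}), uses a new family of Rankin--Selberg integrals and partial Bessel functions.

We start as in~\cite{JL18}, with both representations acting on one Kirillov space~$V$, which has one Whittaker functional~$\ell$. The operator~$\pi_2(g)^{-1}\pi_1(g)$ is unitary and turns out to depend only on the line~$x$ spanned by the last row of~$g$; we call it~$T_x$. An argument of Chen shows that~$T_x$ fixes~$\ell$ for all~$x$ in a linear subspace~$X$ of~$\BP^{n-1}(F)$ of dimension~$\left[\frac n2\right]$. The new point is that, by compactness and unitarity, these operators must then also fix a common \emph{vector}~$v\ne0$. Since~$X$ meets each of its translates, a one-line computation shows that~$v$ has the same Whittaker function in~$\pi_1$ and in~$\pi_2$. There is no induction, no Fourier inversion on root subgroups, and no Bessel function.

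The results we quote are stated in Section~\ref{sec2}. They all date from 1985 or earlier and belong to the standard background of Henniart's bound~$n-1$. The rest is proved in Section~\ref{sec3}, including Chen's result and the equality of the central characters. No result of~\cite{JNS15,C19,JL18,YZ23} is used in the proof; the ideas taken from earlier work are identified where they occur and in Remark~\ref{rmk:credit}.

\section{Basics on Whittaker models and gamma factors}\label{sec2}

We write~$\RZ_n$ for the centre of~$\RG_n$,~$\omega_\pi$ for the central character of~$\pi$, and~$R_g$ for right translation by~$g$. Let~$w_n$ be the antidiagonal permutation matrix in~$\RG_n$, and let~$\psi_n$ be the character~$u\mapsto\psi(u_{1,2}+\cdots+u_{n-1,n})$ of~$\RU_n$. Everything in this section applies equally with~$\psi^{-1}$ in place of~$\psi$.

\subsection{Whittaker and Kirillov models}

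An irreducible representation~$\pi$ of~$\RG_n$ is \emph{generic} if it embeds in~$\Ind_{\RU_n}^{\RG_n}(\psi_n)$. The image is unique, and is the \emph{Whittaker model}~$\CW(\pi,\psi_n)$. Setting~$\widetilde W(g):=W(w_n\,{}^tg^{-1})$ gives a bijection from~$\CW(\pi,\psi_n)$ to~$\CW(\widetilde\pi,\psi_n^{-1})$, where~$\widetilde\pi$ is the contragredient. Put
\[
V:=\cInd_{\RU_n}^{\RP_n}(\psi_n),\qquad \ell(v):=v(\RI_n)\quad\text{for }v\in V.
\]

\begin{thm}[{\cite{GK75}, \cite[\S5]{BZ76}}]\label{kir}
An irreducible supercuspidal representation~$\pi$ of~$\RG_n$ is generic, the space~$\Hom_{\RU_n}(\pi,\psi_n)$ has dimension one, and restriction to~$\RP_n$ is a bijection from~$\CW(\pi,\psi_n)$ onto~$V$.
\end{thm}

Through this bijection, \emph{we realize every such~$\pi$ on the same space~$V$}. Thus~$\pi(p)=R_p$ for~$p\in\RP_n$, the functional~$\ell$ spans~$\Hom_{\RU_n}(V,\psi_n)$, and the Whittaker function for~$\pi$ extending~$v\in V$ is~$g\mapsto\ell(\pi(g)v)$.

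We also need the completeness of Whittaker functions.

\begin{thm}[{\cite[Section~3.2]{JS85}}]\label{complete}
If~$H\in\cInd_{\RU_r}^{\RG_r}(\psi_r^{-1})$ is non-zero, then there are an irreducible generic representation~$\sigma$ of~$\RG_r$ and a function~$W\in\CW(\sigma,\psi_r)$ with
\[
\int_{\RU_r\bks\RG_r}H(g)W(g)\,dg\ne0.
\]
\end{thm}

\subsection{Local gamma factors}

Let~$\pi$ and~$\tau$ be irreducible generic representations of~$\RG_n$ and~$\RG_r$, where~$1\le r<n$. For~$W\in\CW(\pi,\psi_n)$,~$W'\in\CW(\tau,\psi_r^{-1})$ and~$0\le j\le n-r-1$, let~$\CZ(W,W',s;j)$ denote the integral
\[
\int_{\RU_r\bks\RG_r}\int_{\Mat_{j\times r}(F)}
W\begin{pmatrix}g&0&0\\ y&\RI_j&0\\ 0&0&\RI_{n-r-j}\end{pmatrix}
W'(g)\,|\det g|^{s-\frac{n-r}2}\,dy\,dg.
\]
Put~$w_{n,r}:=\diag(\RI_r,w_{n-r})$.

\begin{thm}[{\cite[Theorems~2.7 and~3.1]{JPSS83}}]\label{FE}
These integrals converge in a right half-plane and extend to rational functions of~$q^{-s}$, where~$q$ is the order of the residue field. Furthermore:
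\begin{enumerate}[\rm(i)]
\item they satisfy the functional equation
\begin{multline*}
\CZ(R_{w_{n,r}}\widetilde W,\widetilde{W'},1-s;0)\\
=\omega_\tau(-1)^{n-1}\gamma(s,\pi\times\tau,\psi)\,\CZ(W,W',s;n-r-1);
\end{multline*}
\item if~$\tau$ has supercuspidal support~$(\tau_1,\ldots,\tau_t)$, then
\[
\gamma(s,\pi\times\tau,\psi)=\prod_{i=1}^t\gamma(s,\pi\times\tau_i,\psi).
\]
\end{enumerate}
\end{thm}

\section{Unitary operators and the local converse theorem}\label{sec3}

Throughout this section,~$\pi_1$ and~$\pi_2$ are as in Theorem~\ref{thm:main}, both are realized on~$V$, and~$m:=\left[\frac n2\right]$.

\subsection{Preliminary results}

We give~$V$ the~$\RP_n$-invariant inner product
\[
\langle v,v'\rangle:=\int_{\RU_n\bks\RP_n}v(p)\overline{v'(p)}\,dp,
\]
where~$dp$ is right invariant. For a compact open subgroup~$N$ of~$\RU_n$, with Haar measure of total mass one, put
\[
e_Nv:=\int_N\psi_n(u)^{-1}R_uv\,du.
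\]
For each~$v$ this is a finite sum. The operator~$e_N$ is the orthogonal projection onto the vectors on which~$N$ acts by~$\psi_n$, and
\begin{equation}\label{eN}
\ell\circ e_N=\ell,\qquad e_NR_u=\psi_n(u)e_N\quad\text{for }u\in N.
\end{equation}
The next lemma records two well-known consequences of the uniqueness of~$\ell$ (compare~\cite{Be84} and~\cite[\S2]{BZ76}).

\begin{lem}\label{lem:basic}
The space~$V$ has the following properties.
\begin{enumerate}[\rm(i)]
\item The operators~$\pi_i(g)$, for~$g\in\RG_n$ and~$i=1,2$, preserve~$\langle\ ,\,\rangle$.
\item Every finite subset of~$\Ker\ell$ is annihilated by some~$e_N$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let~$b$ be an inner product on~$V$ which is invariant under~$\pi_i$. Integration over~$\RU_n\bks\RP_n$ identifies the smooth dual of the~$\RP_n$-module~$V$ with~$\Ind_{\RU_n}^{\RP_n}(\psi_n^{-1})$. Hence~$b(v,v')=\int v\,\overline{Sv'}\,dp$ for some
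\[
S\in\Hom_{\RP_n}(V,\Ind_{\RU_n}^{\RP_n}(\psi_n))\cong\Hom_{\RU_n}(V,\psi_n).
\]
This space has dimension one, so~$S$ is a multiple of the inclusion, and~$b$ is a multiple of~$\langle\ ,\,\rangle$.

(ii) As~$\ell$ spans~$\Hom_{\RU_n}(V,\psi_n)$, its kernel is spanned by the vectors~$R_uv-\psi_n(u)v$, with~$u\in\RU_n$ and~$v\in V$. By~\eqref{eN}, such a vector is killed by~$e_N$ once~$u\in N$. Finally, any finite subset of~$\RU_n$ lies in a compact open subgroup of~$\RU_n$.
\end{proof}

The gamma factors enter only through the following proposition. The result and its proof are essentially those of Chen (\cite[Proposition~3.1]{Ch06}), except that we assume nothing about central characters.

\begin{prop}\label{prop:chen}
Suppose that the last row of~$g\in\RG_n$ has the form~$(0,\ldots,0,1,*,\ldots,*)$, with the entry~$1$ in position~$n-r$, where~$0\le r\le m$. Then
\[
\ell\circ\pi_1(g^{-1})=\ell\circ\pi_2(g^{-1}).
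\]
\end{prop}

\begin{proof}
If~$r=0$ then~$g\in\RP_n$ and the claim is clear, so let~$r\ge1$. Put
\[
a:=w_n\diag(w_r,w_{n-r})=\begin{pmatrix}0&\RI_{n-r}\\ \RI_r&0\end{pmatrix}.
\]
Choose~$u\in\RU_n$ whose~$(n-r)$th row is the last row of~$g$. Then~$a^{-1}u$ and~$g$ have the same last row, so~$g^{-1}=u^{-1}ap$ with~$p\in\RP_n$, and
\[
\ell\circ\pi_i(g^{-1})=\psi_n(u)^{-1}\,\ell\circ\pi_i(a)\circ R_p.
\]
It therefore suffices to show that~$W_1(a)=W_2(a)$ whenever~$W_i\in\CW(\pi_i,\psi_n)$, for~$i=1,2$, have the same restriction to~$\RP_n$.

For~$h\in\RG_r$, set
\[
H(h):=\bigl(R_{w_{n,r}}\widetilde W_1-R_{w_{n,r}}\widetilde W_2\bigr)(\diag(h,\RI_{n-r})).
\]
The representations~$\widetilde\pi_i$ are supercuspidal and~$\RU_r\bks\RG_r$ is closed in~$\RU_n\bks\RP_n$, so Theorem~\ref{kir} gives~$H\in\cInd_{\RU_r}^{\RG_r}(\psi_r^{-1})$. Let~$\tau$ be any irreducible generic representation of~$\RG_r$, and let~$W'\in\CW(\tau,\psi_r^{-1})$. By Theorem~\ref{FE}(ii), the equality~\eqref{hyp} holds for~$\tau$. The integral~$\CZ(W_i,W',s;n-r-1)$ involves only the values of~$W_i$ on~$\RP_n$. Thus the right side of the functional equation is the same for~$i=1,2$, and subtracting the left sides gives
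\[
\int_{\RU_r\bks\RG_r}H(h)\widetilde{W'}(h)\,|\det h|^{1-s-\frac{n-r}2}\,dh=0.
\]
This holds for every~$s$, because~$H$ has compact support modulo~$\RU_r$. Taking~$s=1-\frac{n-r}2$ and applying Theorem~\ref{complete}, we get~$H=0$. In particular,~$W_1(a)-W_2(a)=H(w_r)=0$.
\end{proof}

\subsection{Central characters}

In~\cite[Corollary~2.7]{JNS15}, the next statement is derived from the stability of gamma factors under highly ramified twists. It can also be read off from the case~$r=1$ of Proposition~\ref{prop:chen}.

\begin{cor}\label{cor:central}
We have~$\omega_{\pi_1}=\omega_{\pi_2}$. Hence~$\pi_1(g)=\pi_2(g)$ for all~$g\in\RZ_n\RP_n$.
\end{cor}

\begin{proof}
Fix~$v\in V$ with~$\ell(v)=1$. For~$t\in F^\times$, let~$g_t$ be the matrix obtained from~$\RI_n$ by placing~$t$ in position~$(n,n-1)$. The last row of~$t^{-1}g_t$ is~$(0,\ldots,0,1,t^{-1})$, so Proposition~\ref{prop:chen} gives
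\[
\omega_{\pi_1}(t)\,\ell(\pi_1(g_t^{-1})v)=\omega_{\pi_2}(t)\,\ell(\pi_2(g_t^{-1})v).
\]
When~$|t|$ is small enough,~$g_t$ fixes~$v$ in both representations, and then~$\omega_{\pi_1}(t)=\omega_{\pi_2}(t)$. Such elements~$t$ generate~$F^\times$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let~$\BP^{n-1}(F)$ be the space of lines of row vectors, with~$\RG_n$ acting on the right. Sending a matrix to the line through its last row identifies~$\RZ_n\RP_n\bks\RG_n$ with~$\BP^{n-1}(F)$. For~$x\in\BP^{n-1}(F)$, choose~$g\in\RG_n$ whose last row spans~$x$, and put
\[
T_x:=\pi_2(g)^{-1}\pi_1(g).
\]
This operator on~$V$ is independent of the choice of~$g$ by Corollary~\ref{cor:central}, and is unitary by Lemma~\ref{lem:basic}(i). Directly from the definition,
\begin{equation}\label{equiv}
T_x\,\pi_1(h)=\pi_2(h)\,T_{xh}\qquad\text{for }h\in\RG_n.
\end{equation}
Let~$L$ be the~$(m+1)$-dimensional space of row vectors whose first~$n-m-1$ entries vanish, and let~$X$ be the set of lines in~$L$. It is compact and stable under~$\RU_n$. Each~$x\in X$ is spanned by a row of the form considered in Proposition~\ref{prop:chen}, so
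\begin{equation}\label{fixl}
\ell\circ T_x=\ell\qquad\text{for }x\in X.
\end{equation}
The argument now has two steps.

\medskip
{\bf Step~(1).}\ \emph{There is a vector~$v\in V$ with~$\ell(v)=1$ and~$T_xv=v$ for all~$x\in X$.}

Take any~$v_0\in V$ with~$\ell(v_0)=1$. The map~$x\mapsto T_xv_0$ is locally constant: by~\eqref{equiv}, we have~$T_{xh}v_0=T_xv_0$ for all~$h$ in the open subgroup which fixes~$v_0$ under~$\pi_1$ and fixes~$T_xv_0$ under~$\pi_2$. Since~$X$ is compact, the vectors~$T_xv_0-v_0$, for~$x\in X$, form a finite set, and by~\eqref{fixl} they lie in~$\Ker\ell$. So Lemma~\ref{lem:basic}(ii) provides a compact open subgroup~$N$ of~$\RU_n$ such that
\[
e_NT_xv_0=e_Nv_0\qquad\text{for all }x\in X.
\]
Put~$v:=e_Nv_0$, so that~$\ell(v)=1$. Let~$x\in X$ and~$u\in N$. Then~$xu\in X$ and~$\pi_1(u)=\pi_2(u)=R_u$, so~\eqref{equiv} and~\eqref{eN} give
\[
e_NT_xR_uv_0=e_NR_uT_{xu}v_0=\psi_n(u)\,e_NT_{xu}v_0=\psi_n(u)\,v.
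\]
Multiplying by~$\psi_n(u)^{-1}$ and integrating over~$N$, we obtain~$e_NT_xv=v$. As~$e_N$ is an orthogonal projection and~$T_x$ is unitary, it follows that
\[
\|T_xv-v\|^2=\|T_xv\|^2-\|v\|^2=0.
\]

\medskip
{\bf Step~(2).}\ \emph{The vector~$v$ has the same Whittaker function in~$\pi_1$ and in~$\pi_2$.}

Let~$g\in\RG_n$. Since~$2(m+1)>n$, the spaces~$L$ and~$Lg^{-1}$ have a line~$x$ in common, and then both~$x$ and~$xg$ lie in~$X$. Using~\eqref{fixl},~\eqref{equiv} and {\bf Step~(1)} in turn, we find
\[
\ell(\pi_1(g)v)=\ell(T_x\pi_1(g)v)=\ell(\pi_2(g)T_{xg}v)=\ell(\pi_2(g)v).
\]

\medskip
The irreducible subrepresentations~$\CW(\pi_1,\psi_n)$ and~$\CW(\pi_2,\psi_n)$ of~$\Ind_{\RU_n}^{\RG_n}(\psi_n)$ thus share a function, which is non-zero because~$\ell(v)=1$. They are therefore equal, and~$\pi_1\cong\pi_2$. Finally, restriction to~$\RP_n$ is injective on this common model by Theorem~\ref{kir}, so Whittaker functions~$W_{\pi_1}$ and~$W_{\pi_2}$ which agree on~$\RP_n$ are equal.\qed

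\begin{rmk}\label{rmk:credit}
The fact that~$X$ meets each of its translates is a geometric form of Nien's decomposition of~$\RG_n$ (\cite[Proposition~3.8]{N14}), on which~\cite{JNS15} also relies. The plan of combining information from the left of~$g$ with information from the right comes from those two papers. In~\cite{JNS15}, the symmetry of a special pair carries information from one side to the other, and in~\cite{C19} a weaker symmetry of Howe vectors does so. {\bf Step~(1)} replaces both. Averages such as~$e_Nv_0$ are familiar from the construction of Howe vectors (see~\cite{Ba05}), but we need no knowledge of their supports or stabilizers.
\end{rmk}

\begin{rmk}
Together with the standard reduction in~\cite[Section~2.4]{JNS15}, Theorem~\ref{thm:main} yields the Jacquet conjecture for all irreducible generic representations of~$\RG_n$. On the other hand, {\bf Step~(1)} depends on the positivity of the inner product, so the method as it stands does not reach the version for families of representations proved by Liu and Moss (\cite{LM17}).
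\end{rmk}

\begin{thebibliography}{ALSX16}
\footnotesize

\bibitem[ALSX16]{ALSX16}
Adrian, M., Liu, B., Stevens, S., Xu, P.:
On the Jacquet conjecture on the local converse problem for $p$-adic $\GL_N$.
Represent. Theory \textbf{20}, 1--13 (2016)

\bibitem[Ba05]{Ba05}
Baruch, E. M.:
Bessel functions for $\GL(n)$ over a $p$-adic field.
In: Automorphic Representations, $L$-functions and Applications: Progress and Prospects, de Gruyter, Berlin, 1--40 (2005)

\bibitem[Be84]{Be84}
Bernstein, J. N.:
$P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$ (non-archimedean case).
In: Lie Group Representations II, Lecture Notes in Math. 1041, Springer, 50--102 (1984)

\bibitem[BZ76]{BZ76}
Bernstein, J. N., Zelevinsky, A. V.:
Representations of the group $\GL(n,F)$ where $F$ is a non-archimedean local field.
Russian Math. Surveys \textbf{31}, no.~3, 1--68 (1976)

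\bibitem[C19]{C19}
Chai, J.:
Bessel functions and local converse conjecture of Jacquet.
J. Eur. Math. Soc. \textbf{21}, 1703--1728 (2019)

\bibitem[Ch06]{Ch06}
Chen, J.-P.:
The $n\times(n-2)$ local converse theorem for $\GL(n)$ over a $p$-adic field.
J. Number Theory \textbf{120}, 193--205 (2006)

\bibitem[CPS99]{CPS99}
Cogdell, J. W., Piatetski-Shapiro, I. I.:
Converse theorems for $\GL_n$, II.
J. Reine Angew. Math. \textbf{507}, 165--188 (1999)

\bibitem[GK75]{GK75}
Gelfand, I. M., Kazhdan, D. A.:
Representations of the group $\GL(n,K)$ where $K$ is a local field.
In: Lie Groups and Their Representations (Budapest, 1971), Halsted, New York, 95--118 (1975)

\bibitem[H93]{H93}
Henniart, G.:
Caract\'erisation de la correspondance de Langlands locale par les facteurs $\varepsilon$ de paires.
Invent. Math. \textbf{113}, 339--350 (1993)

\bibitem[JL18]{JL18}
Jacquet, H., Liu, B.:
On the local converse theorem for $p$-adic $\GL_n$.
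Amer. J. Math. \textbf{140}, 1399--1422 (2018)

\bibitem[JPSS83]{JPSS83}
Jacquet, H., Piatetski-Shapiro, I. I., Shalika, J.:
Rankin--Selberg convolutions.
Amer. J. Math. \textbf{105}, 367--464 (1983)

\bibitem[JS85]{JS85}
Jacquet, H., Shalika, J.:
A lemma on highly ramified $\varepsilon$-factors.
Math. Ann. \textbf{271}, 319--332 (1985)

\bibitem[JNS15]{JNS15}
Jiang, D., Nien, C., Stevens, S.:
Towards the Jacquet conjecture on the Local Converse Problem for $p$-adic $\GL_n$.
J. Eur. Math. Soc. \textbf{17}, 991--1007 (2015)

\bibitem[LM17]{LM17}
Liu, B., Moss, G.:
On the local converse theorem and the descent theorem in families.
arXiv:1711.11159

\bibitem[N14]{N14}
Nien, C.:
A proof of the finite field analogue of Jacquet's conjecture.
Amer. J. Math. \textbf{136}, 653--674 (2014)

\bibitem[YZ23]{YZ23}
Yan, P., Zhang, Q.:
Product of Rankin--Selberg convolutions and a new proof of Jacquet's local converse conjecture.
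arXiv:2309.10445

\end{thebibliography}

\end{document}
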